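# The continuant formula for Catalan–Spitzer permutations by iterating one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrenborg, Hetyei and Readdy extended Flajolet's continued fraction to $k$-Catalan paths by expressing their generating function as a ratio of generalized continuants. We prove this formula in two short paragraphs. After rescaling, the continuant recurrence is the step rule of the paths, so iterating it lists each path once. We also give short proofs of their theorems on short Catalan–Spitzer permutations and the restricted Foata–Strehl action, and supply a hypothesis missing from their orbit formulas.

## 1. The theorem and its known proofs

Fix $k\ge2$ and $r\ge1$. An *augmented $k$-Catalan path* is a sequence of heights
$$0=z_0,\ z_1,\ \dots,\ z_m=1$$
with steps $+1$ and $-(k-1)$, in which $z_1,\dots,z_m$ are positive. Its *weight* is $x_{z_1}\cdots x_{z_m}$.

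Its *$k$-Catalan–Spitzer permutation* is the relative order of the tilted heights $z_i-i/m$, for $1\le i\le m$. Since $|i-j|/m<1$, this orders the vertices by height and breaks ties from right to left. The last entry is always $1$ and may be omitted. The ascents of the permutation are the up steps, so the permutation determines the path.

Let $T_k(x_1,\dots,x_r)$ be the total weight of the paths of height at most $r$, as a formal power series. This is the generating function of $k$-Catalan–Spitzer permutations by type in [EHR]. Put
$$Q_k(x_j,\dots,x_r)=\sum_S(-1)^{|S|/k}\prod_{i\in S}x_i,$$
where $S$ runs over the subsets of $[j,r]=\{j,\dots,r\}$ that are disjoint unions of blocks of $k$ consecutive integers. The empty set contributes $1$.

The main theorem of [EHR] is the following. Theorem numbers refer to the arXiv version.

**Theorem 1** ([EHR, Theorem 3.9]). *For all $k\ge2$ and $r\ge1$,*
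$$T_k(x_1,\dots,x_r)=\frac{x_1\,Q_k(x_2,\dots,x_r)}{Q_k(x_1,\dots,x_r)}.$$

The case $k=2$ follows from Flajolet [F]. I know three routes to the general case. The last two are specializations of methods that predate [EHR].

1. **Peak removal** [EHR]. Removing the highest peaks gives a binomial recurrence for the coefficients. Summing it gives a substitution rule for the series. An induction then follows the monomials of the numerator and denominator through that substitution.

2. **Transfer matrices or heaps** ([S, §4.7], [BM], [B], [V]). Cramer's rule and the cycle expansion of a determinant, or the inversion theorem for heaps, give a ratio of signed sums over disjoint cycles. One then classifies the simple cycles of the step graph.

3. **Path factorization** ([AB], [PSZ, §2.3]). Put $T_j=T_k(x_j,\dots,x_r)$. Cutting a path into $k$ subpaths gives the nonlinear system
$$T_j=x_j+x_jT_jT_{j+1}\cdots T_{j+k-1}.$$
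Using recurrence (1) below and a telescoping product, one checks that the proposed ratios satisfy the same system, and concludes by uniqueness. This is the Euler–Gauss recurrence method [PSZ, Proposition 2.3], and it is the simplest earlier proof I know.

**What is new.** The contribution is the proof in Section 2. Of the ingredients of route 3, it keeps only recurrence (1). It does not cut or modify paths, introduce auxiliary path series, or derive an equation for $T_k$ that must then be solved. It uses no determinants and no quoted results.

Iterating a linear relation along a walk until the walk leaves an interval is the classical gambler's ruin argument, and it also underlies the transfer-matrix method. See [I, §4.2] for the link between gambler's ruin and bounded Dyck paths with constant weights. The observation here is that the polynomials $Q_k$, multiplied by suitable monomials, already satisfy the required relation. To my knowledge, Theorem 1 has not been proved this way before.

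Sections 4 and 5 reprove the other original theorems of [EHR]. They are independent of the proof of Theorem 1.

## 2. Proof of Theorem 1

Write $T=T_k(x_1,\dots,x_r)$ and $Q_j=Q_k(x_j,\dots,x_r)$, with $Q_{r+1}=1$ and $Q_j=0$ for $j>r+1$. Let $1\le j\le r$. A set $S$ counted by $Q_j$ either omits $j$ or begins with the block $[j,j+k-1]$. Hence
$$Q_j=Q_{j+1}-x_j\cdots x_{j+k-1}\,Q_{j+k},\tag{1}$$
where the last term is zero if the block does not fit. Put $H_j=x_1\cdots x_j\,Q_{j+1}$, so that $H_0=Q_1$ and $H_j=0$ for $j>r$. Multiplying (1) by $x_1\cdots x_j$ gives
$$H_j=x_jH_{j-1}+x_jH_{j+k-1}\qquad(1\le j\le r).\tag{2}$$

Start from $H_1$, and in each of $N$ rounds substitute (2) for every $H_j$ with $1\le j\le r$. Each resulting term records one walk of the subscript. The walk starts at $1$, takes steps $-1$ and $k-1$, collects a factor $x_j$ whenever it leaves $j$, and stops when it exits $[1,r]$.

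- A walk that stops above $r$ contributes $0$.
- The walks that stop at $0$, read backwards, are exactly the paths counted by $T$ that have at most $N$ steps. Each contributes its weight times $H_0$.
- A walk that has not stopped contributes only monomials of degree at least $N$.

Thus $H_1$ and $TH_0$ agree in all degrees below $N$, for every $N$. So $H_1=TH_0$, which says $x_1Q_2=TQ_1$. ∎

## 3. Remarks on Theorem 1

**Example.** For $k=r=3$ we have $H_4=H_5=0$, and the iteration reads
$$
\begin{aligned}
H_1&=x_1H_0+x_1H_3\\
&=x_1H_0+x_1x_3H_2\\
&=x_1H_0+x_1x_3x_2H_1\\
&=(x_1+x_1x_3x_2x_1)H_0+x_1x_3x_2x_1H_3.
\end{aligned}
$$
The coefficient of $H_0$ lists the paths $(0,1)$ and $(0,1,2,3,1)$ backwards.

**The continuant form.** In [EHR] the $k$-continuant $K_{k,n}(y_1,\dots,y_n)$ equals $y_1\cdots y_n$ for $n<k$, and satisfies $K_{k,n}=y_nK_{k,n-1}+K_{k,n-k}$ for $n\ge k$. The sum $\sum_S\prod_{i\notin S}y_i$, over disjoint unions $S\subseteq[1,n]$ of $k$-blocks, has the same initial values. It satisfies the same recurrence, according to whether $n\in S$, so it equals $K_{k,n}$.

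Take $\zeta^k=-1$ and $y_i=1/(\zeta x_i)$. Then $K_{k,r-j+1}(y_j,\dots,y_r)=y_j\cdots y_r\,Q_j$, and Theorem 1 becomes
$$T=\frac1\zeta\cdot\frac{K_{k,r-1}(y_2,\dots,y_r)}{K_{k,r}(y_1,\dots,y_r)}.$$

**Other endpoints and steps.** Starting the iteration from $H_j$ shows that the paths ending at height $j$ have total weight $x_1\cdots x_jQ_{j+1}/Q_1$.

More generally, keep the up steps and allow a step from $b$ to $a$ for every $1\le a\le b\le r$, with extra weight $c_{ab}$. Let $Q_j$ be the sum of $\prod(-c_{ab}\,x_a\cdots x_b)$ over all families of pairwise disjoint intervals $[a,b]\subseteq[j,r]$. Splitting on the interval containing $j$, if there is one, replaces (2) by
$$H_j=x_jH_{j-1}+\sum_{b=j}^r c_{jb}\,x_jH_b.$$
The rest of the proof and the formula are unchanged. These extensions also follow from route 2.

## 4. Short Catalan–Spitzer permutations

A *$k$-Catalan path* starts and ends at height $0$, has steps $+1$ and $-(k-1)$, and stays nonnegative. Let $a=a_1\cdots a_n$ list the starting heights of its up steps. Its *short permutation* $\operatorname{st}(a)$ numbers the letters of $a$ in increasing order, with ties broken from right to left.

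Put $a_{n+1}=0$. The total drop after the $i$th up step is
$$d_i=a_i+1-a_{i+1}.$$
Call a word *Catalan* if $a_1=0$ and $0\le a_{i+1}\le a_i+1$ for all $i$. The $k$-Catalan paths correspond exactly to the Catalan words in which every $d_i$ is divisible by $k-1$.

The *Foata–Strehl tree* $\mathrm{FS}(w)$ of a permutation $w$ [FS] has the least letter as its root. Its left and right subtrees are the trees of the words before and after that letter. Any binary tree whose labels increase away from the root is the Foata–Strehl tree of its inorder word (left subtree, root, right subtree).

The *level* of a vertex is the number of right edges between it and the root. Following [EHR], a numbering of the vertices by $1,\dots,n$ is *levelwise* if it satisfies three conditions.

- **(L1)** Vertices of lower level have smaller labels.
- **(L2)** Each vertex has a smaller label than every vertex of its left subtree.
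- **(L3)** If $u$ and $v$ have equal level and lie in the right and left subtree, respectively, of a vertex with a smaller label than both, then $u$ has a smaller label than $v$.

**Theorem 2** ([EHR, Theorem 4.13 and Proposition 4.9]). *A permutation $w$ is the short permutation of a $k$-Catalan path if and only if $\mathrm{FS}(w)$ is levelwise numbered and each of its maximal right chains has a number of vertices divisible by $k-1$. The path is then unique.*

*Proof.* Define a total order on the vertices of a binary tree: $u\prec v$ if $u$ has lower level than $v$, or has the same level and comes later in inorder. Every parent precedes its children in this order. We claim that
$$\text{a numbering is levelwise if and only if it increases along }\prec.\tag{3}$$

A numbering that increases along $\prec$ satisfies (L1) and (L3) by definition, and (L2) because ancestors precede descendants. Conversely, a levelwise numbering increases away from the root, by (L1) and (L2). Let $u\prec v$. If their levels differ, (L1) applies. If their levels agree, then $u$ comes later in inorder but is not in the right subtree of $v$. So either $v$ is in the left subtree of $u$, and (L2) applies, or (L3) applies at their nearest common ancestor. This proves (3).

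Let $a(B)$ list the levels of a binary tree $B$ in inorder. If $B$ has subtrees $L$ and $R$, then
$$a(B)=a(L)\ \,0\ \,(a(R)+1).$$
Cutting a nonempty Catalan word at its last $0$ is the same recursion. Hence $B\mapsto a(B)$ is a bijection from binary trees to Catalan words.

By (3), $B$ has exactly one levelwise numbering, and its inorder word is $\operatorname{st}(a(B))$. This numbering increases away from the root, so the numbered tree is $\mathrm{FS}(\operatorname{st}(a(B)))$. Thus the permutations with levelwise numbered trees are exactly the $\operatorname{st}(a)$ with $a$ Catalan, and $a$ is recovered as the word of levels.

It remains to read the $d_i$ from the tree. If the $i$th vertex has a right child, then the next vertex is one level higher, so $d_i=0$. Otherwise the $i$th vertex ends a maximal right chain, say with $c$ vertices, whose top has level $a_i+1-c$. That top is either the left child of the $(i+1)$st vertex, or the root, in which case $i=n$. In both cases its level is $a_{i+1}$, so $d_i=c$. ∎

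## 5. The restricted Foata–Strehl action

Let $w\in S_n$. Call a letter $p<n$ a *cut* of $w$ if the letters greater than $p$ form a contiguous block adjacent to $p$. This is "$p$-decomposability" in [EHR]. The *flip* $\phi_p$ moves $p$ to the other end of that block, and fixes $w$ if $p$ is not a cut. The flips generate the *restricted Foata–Strehl action*.

For $\alpha\in S_p$ and $\beta\in S_q$ with $p,q\ge1$, define two products in $S_{p+q}$:

- $\alpha\triangleright\beta$ replaces the letter $p$ of $\alpha$ by the word $p\,(\beta+p)$;
- $\alpha\triangleleft\beta$ replaces it by the word $(\beta+p)\,p$.

Let $*$ and $*'$ each stand for either product. Call a set $\mathcal P$ of nonempty permutations *closed* if, for both products,
$$\alpha*\beta\in\mathcal P\iff\alpha\in\mathcal P\text{ and }\beta\in\mathcal P.$$

**Theorem 3** (compare [EHR, Theorems 5.5, 5.7 and 5.10]).

(i) *The short permutations of $2$-Catalan paths form a closed set.*

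(ii) *Every closed set $\mathcal P$ is preserved by flips. Let $P(x)$ count its members by length. Let $O(x,y)$ count its orbits, where an orbit of size $2^m$ in $S_n$ has weight $x^ny^m$. Then*
$$O(x,y)=\frac{P(x)}{1-(y-2)P(x)}.$$
*In particular, orbits are counted by $O(x,1)=P/(1+P)$. Permutations are counted by length and orbit size by $O(x,2y)=P/(1-2(y-1)P)$.*

*Proof.* (i) By Theorem 2 and (3), $w$ is in the set exactly when $1\prec2\prec\dots\prec n$ in $\mathrm{FS}(w)$. The tree $\mathrm{FS}(\alpha*\beta)$ is $\mathrm{FS}(\alpha)$ with $\mathrm{FS}(\beta+p)$ attached below the leaf $p$. Attaching it shifts its levels by a constant, so $\prec$ is unchanged within each part. Also $p\prec p+1$, since $p+1$ is a child of $p$. Hence $\alpha*\beta$ is in the set exactly when both $\alpha$ and $\beta$ are.

(ii) We use three facts.

(a) By definition, $p$ is a cut of $w$ exactly when $w=\alpha*\beta$ with $\alpha\in S_p$. Then $\alpha$, $\beta$ and $*$ are unique, and $\phi_p$ switches $*$ to the other product.

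(b) We have $(\alpha*\beta)*'\gamma=\alpha*(\beta*'\gamma)$. Both sides insert the shifted $\gamma$ on the same side of the largest letter of the shifted $\beta$.

(c) The cuts of $\alpha*\beta$ are the cuts of $\alpha$, the letter $p$, and the cuts of $\beta$ increased by $p$. Indeed, for $i<p$ the product only expands one letter greater than $i$ into a block of such letters. For $i>p$, all letters at least $i$ lie in the block $\beta+p$.

Call a permutation *prime* if it has no cut. By (a), (b) and induction, every permutation is a product of primes
$$w=\pi_0*_1\pi_1*_2\cdots*_m\pi_m.$$
This factorization is unique. If $m\ge1$, then (c) shows that the length of $\pi_0$ is the least cut of $w$. By (a), this cut determines $\pi_0$, $*_1$ and the remaining product, and we continue by induction.

By (a)–(c), $w$ has exactly $m$ cuts, and their flips switch the $m$ product signs independently. An orbit is therefore a sequence $(\pi_0,\dots,\pi_m)$ of primes, and it has size $2^m$.

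A closed set contains $w$ exactly when it contains all the prime factors of $w$, so it is a union of orbits. If $A(x)$ counts its primes by length, then
$$O(x,y)=\frac{A}{1-yA},\qquad P=\frac{A}{1-2A}.$$
Substituting $A=P/(1+2P)$ gives the formula. ∎

Both examples in [EHR] are closed. For short Catalan–Spitzer permutations, $P=C-1$, where $C=1+xC^2$ is the Catalan series. Then $O(x,1)=xC$, so there are $C_{n-1}$ orbits in length $n$. For all permutations, $O(x,1)=1-1/\sum_{n\ge0}n!\,x^n$, which is the series of indecomposable permutations.

**The hypothesis.** The arXiv version of [EHR] states the orbit formulas for "compatible" classes, which need only be preserved by flips and by passing to certain subwords. That assumption is too weak. The class of permutations of length at most $1$ is compatible, but it has $P(x)=O(x,1)=x\ne x/(1+x)$. The proof in [EHR] uses that the two factors can be chosen independently from the class, which is what closedness expresses. Theorems 1 and 2 are unaffected.
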